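\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\def\qq{{\bf q}}
\def\pp{{\bf p}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\def\Uc{U^{\rm conf}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The $q$-deformed Maxwell distribution of an interacting gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momenta of an isolated ideal gas follow a $q$-Gaussian distribution. This result is extended to gases with an arbitrary confining potential that is bounded below. The error bounds concern the total variation distance for $k$ out of $n$ momentum components, and they do not depend on the potential. 1.~The distance to the Maxwell distribution, averaged over the energy, is at most $(k+2)/(n-k-4)$. For fixed $k$ and large $n$ the worst potential gives twice the value of the ideal gas. 2.~At most energies the distribution is within $O((k/n)^{3/2})$ of a $q$-Gaussian, with $q$ determined by the heat capacity. For convex potentials this holds at all energies.

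The example of a gas in a step potential shows that the exponent $3/2$ is optimal, and that the bound on the set of exceptional energies has the right order.
\end{abstract}

\section{Introduction}

A classical gas at fixed total energy has two marginal distributions, one for the positions and one for the momenta. Naudts \cite{NJ10} related both to the $q$-exponential family. The distribution of the positions belongs to this family for every potential \cite{NB09}. The momentum of a single particle is $q$-Gaussian, but the derivation of this fact is restricted to the ideal gas. The present paper determines what remains true when the restriction is removed.

Exact $q$-Gaussians are known to occur when the heat capacity is constant \cite{RG91,AM01,DM25}, also if the constant is negative \cite{CZH12}. For other systems, finite size corrections are obtained by expanding the entropy to second order \cite{LPV67,BBVU14}. Such expansions presuppose that the higher derivatives are small, which fails near a phase transition.

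Error bounds are found in the mathematics literature. Diaconis and Freedman \cite{DF87} proved that $k$ of the $n$ momentum components of an ideal gas are within total variation distance $(k+3)/(n-k-3)$ of a Maxwell distribution. This has been extended to other sums of one-particle energies \cite{DF88,JO02,JP20}. For interacting particles there are limit theorems under assumptions on the potential, such as superstability \cite{GH95} or mean field scaling \cite{KM09}. We know of no earlier bound that is uniform in the potential.

Here two such bounds are derived. The first says that the inequality of Diaconis and Freedman holds for every potential, once it is averaged over the energy. The second says that at most energies a suitable $q$-Gaussian reduces the error from order $k/n$ to order $(k/n)^{3/2}$. Long-range forces, many-body forces and phase transitions are allowed. Both bounds rest on the $q$-exponential form of the configurational density, and examples show that their orders are optimal.

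Units are chosen such that Boltzmann's constant and the particle masses equal 1.

\section{The microcanonical ensemble}

Consider the Hamiltonian
\begin{equation}
H(\qq,\pp)=\frac12\sum_{j=1}^n p_j^2+{\cal V}(\qq),
\end{equation}
with $n=3N$ in the case of $N$ particles. The potential ${\cal V}$ is measurable, takes values in $[0,+\infty]$, and has essential infimum 0. Thus the total energy $U>0$ is measured from the ground state. The sets $\{{\cal V}\le U\}$ have finite volume. Nothing else is assumed.

Let $\mu(A)$ be the volume of the set $\{\qq:\,{\cal V}(\qq)\in A\}$. Every locally finite measure $\mu$ on $[0,\infty)$ with 0 in its support is obtained in this way, for instance from a potential which increases with $|\qq|$. With $[u]_+=\max\{0,u\}$ introduce
\begin{equation}
a=\frac n2,\qquad Z_s(U)=\int\mu(\dd v)\,[U-v]_+^s .
\end{equation}
The phase space volume $\Omega(U)$ of the set $\{H\le U\}$ is proportional to $Z_a(U)$. The {\sl temperature} $T$ and the {\sl heat capacity} $C$ are derived from the entropy $\ln\Omega(U)$,
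\begin{equation}
T=\frac{\Omega}{\Omega'}=\frac{Z_a}{aZ_{a-1}},\qquad \frac1C=\frac{\dd T}{\dd U}.
\label{TC}
\end{equation}

In the microcanonical ensemble the positions have the $q$-exponential density \cite{NJ10,NB09}
\begin{equation}
f_U^{\rm conf}(\qq)=\frac{[U-{\cal V}(\qq)]_+^{a-1}}{Z_{a-1}(U)}.
\label{conf}
\end{equation}
Given the positions, the momenta are uniformly distributed on the sphere with kinetic energy $K=U-{\cal V}(\qq)$. It is useful to let the exponent in (\ref{conf}) vary. Let $\av{\cdot}_s$ denote the average with weight $[U-v]_+^s\mu(\dd v)/Z_s(U)$, so that $\av{\cdot}_{a-1}$ is the microcanonical average. The mean kinetic and potential energies are
\begin{equation}
\av{K}_{a-1}=aT,\qquad \Uc=U-aT .
\end{equation}

Now select $k\ge1$ momentum components, with $n\ge k+5$. A single particle corresponds to $k=3$. Let $f_U$ be their joint density and $\varepsilon$ their kinetic energy. Put
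\begin{equation}
b=\frac k2,\qquad \ell=a-b-1 .
\end{equation}
The uniform distribution on the sphere makes the ratio $\varepsilon/K$ independent of $K$, with the beta density
\begin{equation}
\rho(x)=\frac{\Gamma(a)}{\Gamma(b)\Gamma(a-b)}\,x^{b-1}[1-x]_+^{\ell},\qquad x>0 .
\label{beta}
\end{equation}
Combining (\ref{conf}) and (\ref{beta}) gives
\begin{equation}
f_U(p_1,\ldots,p_k)\propto Z_\ell(U-\varepsilon).
\label{marginal}
\end{equation}

Densities are compared by means of the {\sl total variation distance} $d(f,g)=\frac12\int|f-g|$. All momentum densities below are rotation invariant. Their distance therefore equals the distance between the corresponding distributions of $\varepsilon$.

\section{A sum rule}

The fluctuations of the kinetic energy can be large at some energies, but they are small on average. To see this, let
\begin{equation}
\delta_s=\av{K}_s\av{K^{-1}}_s-1 .
\end{equation}
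If $K'$ is an independent copy of $K$, then $\delta_s$ is the mean of $\cosh(\ln K-\ln K')-1$. Since $\cosh u-1\ge u^2/2$, one has
\begin{equation}
0\le\av{(\ln K)^2}_s-\av{\ln K}_s^2\le\delta_s .
\label{varlog}
\end{equation}
For $s>1$ the function $Z_s$ is continuously differentiable, with $Z_s'=sZ_{s-1}$. Differentiation of $\av{K}_s=Z_{s+1}/Z_s$ yields
\begin{equation}
\frac{\dd}{\dd U}\av{K}_s=1-s\delta_s .
\label{deriv}
\end{equation}
Because $0<\av{K}_s\le U$, there follows for every $E>0$
\begin{equation}
\int_0^E\dd U\,\delta_s=\frac1s\left(E-\av{K}_s\big|_{U=E}\right)\le\frac Es .
\label{sumrule}
\end{equation}

The case $s=a-1$ of (\ref{deriv}) is the heat capacity formula of Pearson, Halicioglu and Tiller \cite{PHT85}. It can be written as
\begin{equation}
\chi\equiv\frac{\dd\Uc}{\dd U}=1-\frac aC=(a-1)\delta_{a-1}\ge0 .
\label{chi}
\end{equation}
In particular $1/C\le1/a$, and the mean of $\chi$ over $(0,E)$ is at most 1. The device of integrating a fluctuation over a parameter, in order to control it in spite of phase transitions, is familiar from spin glass theory \cite{GG98}.

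The other values of $s$ serve to estimate
\begin{equation}
D=\ln\av{K}_{a-1}-\av{\ln K}_{a-1}.
\end{equation}
The first two derivatives of $\ln Z_s$ with respect to $s$ are the mean and the variance of $\ln K$. Taylor's formula between $s=a-1$ and $s=a$, together with (\ref{varlog}), gives
\begin{equation}
D\le\int_0^1\dd u\,(1-u)\,\delta_{a-1+u}.
\label{Dtaylor}
\end{equation}
By (\ref{sumrule}) this implies
\begin{equation}
\frac1E\int_0^E\dd U\,D\le\frac1{2(a-1)}=\frac1{n-2}.
\label{Dmean}
\end{equation}
At a single energy, Jensen's inequality gives
\begin{equation}
0\le D\le\ln(1+\delta_{a-1})\le\frac{\chi}{a-1}.
\label{Dpoint}
\end{equation}

\section{$q$-Gaussians and constant heat capacity}
\label{sec:ref}

The deformed exponential function is $\exp_q(u)=[1+(1-q)u]_+^{1/(1-q)}$. A {\sl $q$-Gaussian} in $k$ variables is a probability density proportional to $\exp_q(-\theta\varepsilon)$, with $\theta>0$. For $T>0$ and $1/C\le1/a$ consider the $q$-Gaussian
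\begin{equation}
g_{T,C}\propto\left[1-\frac{\varepsilon}{CT}\right]_+^{C-1-b},
\qquad\frac1{1-q}=C-1-\frac k2 .
\label{qgauss}
\end{equation}
It has a cutoff if $C>0$ and a power law tail if $C<0$. For $1/C=0$ it is understood as the Maxwell distribution $\gamma_T\propto e^{-\varepsilon/T}$.

The density (\ref{qgauss}) is the exact momentum distribution of a system with constant heat capacity, as in \cite{RG91,AM01,DM25,CZH12}. The following form of this fact is needed. Fix $U$, $T$ and $C$, with $1/C<1/a$. Define the {\sl reference system} by the measure
\begin{equation}
\mu^*(\dd v)=\left(1+\frac{v-U}{CT}\right)^{C-a-1}\dd v,
\label{ref}
\end{equation}
on the half line where the bracket is positive. For $u$ in this half line and $0<s\le a$ a change of variables gives a convergent beta integral, and
\begin{equation}
Z_s^*(u)\propto\left(1+\frac{u-U}{CT}\right)^{C-a+s}.
\end{equation}
Hence the temperature at energy $u$ is $T+(u-U)/C$. By (\ref{marginal}) the momentum distribution at energy $U$ is $g_{T,C}$. The same holds in the two limiting cases. For $1/C=0$ take $\mu^*(\dd v)=e^{v/T}\dd v$ on the whole line. For $C=a$ take a point mass at $U-aT$.

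The last case is the ideal gas. For $k=3$ it gives $1/(1-q)=(3N-5)/2$. (The value $(3N-4)/2$ in \cite{NJ10} corresponds to $k=2$.)

Note that the support of $\mu^*$ need not be bounded below. The sum rule (\ref{sumrule}) is therefore never applied to it. The relations (\ref{chi}) and (\ref{Dpoint}) involve only $Z_s$ with $s\le a$ and remain valid. Quantities of the reference system are marked with a star.

\section{Comparison of momentum distributions}

The density $f_U$ is a mixture of ideal gas distributions with different scales. Bobkov, Chistyakov and G\"otze \cite{BCG19} bounded the distance between one-dimensional mixtures of this kind and a Gaussian in terms of the variance of the scale. Here the expansion is made in the variable
\begin{equation}
X=\frac{aT}{K},
\end{equation}
because its first two moments are fixed by thermodynamics. Indeed, $\av{F}_{a-1}=\av{XF}_a$ holds for any function $F$ of $K$. Taking $F=1$, $F=X$ and $F=\ln X$ gives
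\begin{equation}
\av{X}_a=1,\qquad\av{(X-1)^2}_a=\frac{\chi}{a-1},\qquad\av{X\ln X}_a=D .
\label{moments}
\end{equation}

Let $h(x)=x^2\rho(x)$. The density of $y=\varepsilon/(aT)$ equals
\begin{equation}
\av{X\rho(yX)}_{a-1}=\av{\Phi_X(y)}_a,\qquad\mbox{with}\quad\Phi_X(y)=y^{-2}h(yX).
\end{equation}
For $j=2$ or $j=3$, and $\ell>j-1$, the derivative $h^{(j-1)}$ is locally absolutely continuous on $(0,\infty)$, and
\begin{equation}
\int_0^\infty\dd y\left|\frac{\partial^j\Phi_X(y)}{\partial X^j}\right|=\Lambda_jX^{1-j},
\qquad\mbox{with}\quad\Lambda_j=\int_0^1\dd x\,x^{j-2}|h^{(j)}(x)| .
\end{equation}
Expand $\Phi_X$ around $X=1$. The remainder after the linear term has $L^1$-norm at most
\begin{equation}
\Lambda_2\int_1^X\dd u\,\frac{X-u}{u}=\Lambda_2\,(X\ln X-X+1).
\end{equation}
The remainder after the quadratic term has $L^1$-norm at most
\begin{equation}
\Lambda_3\left|\int_1^X\dd u\,\frac{(X-u)^2}{2u^2}\right|\le\frac{\Lambda_3}2|X-1|^3,
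\end{equation}
because $|X-u|/u\le|X-1|$ for $u$ between 1 and $X$.

Now compare $f_U$ with the momentum distribution $g$ of a reference system that has the same temperature at energy $U$. By (\ref{moments}) the constant and linear terms cancel, so that
\begin{equation}
d(f_U,g)\le\frac{\Lambda_2}2\,(D+D^*).
\label{comp2}
\end{equation}
If the heat capacities agree as well, then also the quadratic terms cancel. For $n\ge k+7$ one obtains in that case
\begin{equation}
d(f_U,g_{T,C})\le\frac{\Lambda_3}4\left(\av{|X-1|^3}_a+\av{|X-1|^3}_a^*\right).
\label{comp3}
\end{equation}

It remains to estimate the two constants. With $w=\ell x/(1-x)$ one has, for $0<x<1$,
\begin{equation}
\frac{h''(x)}{\rho(x)}=b(b+1)-2(b+1)w+\left(1-\frac1\ell\right)w^2\ge-\frac{(b+1)(a-1)}{\ell-1}.
\label{quad}
\end{equation}
The integral of $h''$ vanishes. Hence $\Lambda_2$ is twice the integral of its negative part, and
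\begin{equation}
\Lambda_2\le(n-2)\,\frac{k+2}{n-k-4}.
\label{L2}
\end{equation}
For fixed $k$ and $n\rightarrow\infty$ the distribution of $w$ under $\rho$ tends to the gamma distribution with shape $b$. The negative part of the polynomial in (\ref{quad}) is bounded and converges uniformly. Therefore
\begin{equation}
\Lambda_2\rightarrow A_k\equiv\frac1{\Gamma(b)}\int_0^\infty\dd w\,w^{b-1}e^{-w}\left|w^2-2(b+1)w+b(b+1)\right| .
\label{Ak}
\end{equation}
The integrand is $|(w^{b+1}e^{-w})''|$. With $w_\pm=b+1\pm\sqrt{b+1}$ this gives
\begin{equation}
A_k=\frac{2\sqrt{b+1}}{\Gamma(b)}\left(w_-^be^{-w_-}+w_+^be^{-w_+}\right).
\end{equation}
For instance, $A_3\simeq1.75$.

To estimate $\Lambda_3$ assume $n\ge k+7$ and let
\begin{equation}
\nu=\frac{b+1}{\ell-2}=\frac{k+2}{n-k-6}.
\label{nu}
\end{equation}
On $(0,1)$ one can write $(x^3\rho)'''=(1-x)^{-3}\rho P$, where $P$ is a cubic polynomial with leading coefficient $-(a-1)a(a+1)$. Three partial integrations, without boundary terms, give
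\begin{equation}
\int_0^1\dd x\,\frac{\rho P^2}{(1-x)^3}=-\int_0^1\dd x\,x^3\rho P'''=6b(b+1)(b+2)\frac{a-1}{a+2}\le6(b+1)^3 .
\end{equation}
In addition,
\begin{equation}
\int_0^1\dd x\,\frac{\rho}{(1-x)^3}=\frac{(a-1)(a-2)(a-3)}{\ell(\ell-1)(\ell-2)}\le\left(\frac{a-1}{\ell-2}\right)^3 .
\end{equation}
By Schwarz's inequality the $L^1$-norm of $(x^3\rho)'''$ is at most $\sqrt6\,[(a-1)\nu]^{3/2}$. Now use $xh'''=(x^3\rho)'''-3h''$, together with $\Lambda_2\le2(a-1)\nu$ and $(a-1)\nu\ge3/2$. The result is
\begin{equation}
\Lambda_3\le3\sqrt6\,[(a-1)\nu]^{3/2}.
\label{L3}
\end{equation}

\section{The Maxwell distribution}

No potential can keep the momenta far from Maxwellian over a large fraction of an energy range $(0,E)$.

\begin{theorem}
\label{th:maxwell}
Let $n\ge k+5$. For every potential and every $E>0$ one has
\begin{equation}
\overline d({\cal V},E)\equiv\frac1E\int_0^E\dd U\,d\left(f_U,\gamma_{T(U)}\right)\le\frac{k+2}{n-k-4}.
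\label{main1}
\end{equation}
For fixed $k$,
\begin{equation}
\lim_{n\rightarrow\infty}\,n\sup_{{\cal V},E}\overline d({\cal V},E)=A_k,
\label{const}
\end{equation}
while for the ideal gas $n\overline d$ tends to $A_k/2$.
\end{theorem}

The right hand side of (\ref{main1}) is below the ideal gas bound $(k+3)/(n-k-3)$ of \cite{DF87} whenever it is less than 1.

For the proof take the reference system with $1/C=0$. Its kinetic energy has a gamma distribution for each $s$, and $\delta_s^*=1/s$. The derivation of (\ref{Dtaylor}) applies and gives $D^*\le1/(n-2)$. From (\ref{comp2}) and (\ref{Dmean}) one obtains
\begin{equation}
\overline d({\cal V},E)\le\frac{\Lambda_2}{n-2}.
\end{equation}
With (\ref{L2}) this proves (\ref{main1}). With (\ref{Ak}) it proves that the upper limit in (\ref{const}) is at most $A_k$. The matching lower bound is given in Section \ref{sec:ex1}.

Next expand the normalized density (\ref{qgauss}) for large $|C|$, at fixed $k$ and fixed $w=\varepsilon/T$. For both signs of $C$ one finds
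\begin{equation}
\frac{g_{T,C}}{\gamma_T}=1-\frac{w^2-2(b+1)w+b(b+1)}{2C}+O(C^{-2}).
\end{equation}
The distance $d(g_{T,C},\gamma_T)$ does not depend on $T$. Fatou's lemma implies
\begin{equation}
\liminf_{|C|\rightarrow\infty}|C|\,d(g_{T,C},\gamma_T)\ge\frac{A_k}4 .
\label{fatou}
\end{equation}
The ideal gas has $C=n/2$ and $D=0$. By (\ref{comp2}) its distance to $\gamma_T$ is at most $\Lambda_2/(2n-4)$. Together with (\ref{fatou}) this proves the last statement of the theorem.

\section{The $q$-deformed Maxwell distribution}

The $q$-Gaussian (\ref{qgauss}), with the actual temperature and heat capacity at energy $U$, is accurate to a higher order. Its error is controlled by the mean values of $\chi=1-a/C$ near $U$. Introduce
\begin{equation}
M(U)=\max\left\{1,\;\sup_{0<|w|\le T\sqrt n}\frac1w\int_U^{U+w}\dd u\,\chi(u)\right\},
\label{M}
\end{equation}
with $T=T(U)$. The window lies inside $(0,2U)$ because $T\le2U/n$. Note that $\chi(U)\le M(U)$, by continuity.

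\begin{theorem}
\label{th:q}
Let $n\ge k+7$ and $\nu=(k+2)/(n-k-6)$. For every potential and every $U>0$ one has
\begin{equation}
d\left(f_U,g_{T(U),C(U)}\right)\le23\,\nu^{3/2}\sqrt{\chi(U)}\,M(U).
\label{main2}
\end{equation}
For every $E>0$ and $\lambda\ge1$ the inequality
\begin{equation}
d\left(f_U,g_{T(U),C(U)}\right)\le23\,(\lambda\nu)^{3/2}
\label{main3}
\end{equation}
holds for all $U$ in $(0,E)$ outside a set of Lebesgue measure at most $4E/\lambda$.
\end{theorem}

The proof distinguishes two cases. Write $M=M(U)$ and $\chi=\chi(U)$, and let $d$ denote the left hand side of (\ref{main2}).

Assume first that $\nu M>1/16$. From (\ref{comp2}), (\ref{Dpoint}) and (\ref{L2}) follows $d\le2\nu\chi$. Since also $d\le1$, one has
\begin{equation}
d\le\sqrt{2\nu\chi}\le16\sqrt2\,\nu^{3/2}\sqrt\chi\,M .
\end{equation}
This implies (\ref{main2}).

Assume now that $\nu M\le1/16$. Then (\ref{nu}) gives $a\ge24M+3$. The idea is that a shift of the total energy produces a generating function for the moments of $X$. Let
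\begin{equation}
t_0=\frac1{\sqrt{aM}},\qquad u(t)=U+aT\frac t{1-t},\qquad|t|\le t_0 .
\end{equation}
One has $t_0\le Mt_0\le24^{-1/2}$ and therefore $|u(t)-U|\le T\sqrt{n/M}$. So $u(t)$ stays in the window of (\ref{M}). Because $K[1+t(X-1)]=(1-t)(u(t)-v)$, there follows
\begin{equation}
\av{[1+t(X-1)]_+^a}_a\le(1-t)^a\,\frac{Z_a(u(t))}{Z_a(U)}\equiv e^{\Psi(t)}.
\label{gen}
\end{equation}
This is an inequality because the left hand side contains only the values $v<U$.

Let $\overline\chi\in[0,M]$ be the mean of the function $\chi$ between $U$ and $u(t)$. Integration of (\ref{chi}) gives $(1-t)\,T(u(t))=(1-\overline\chi t)\,T$. Using $Z_a'/Z_a=1/T$ one finds
\begin{equation}
\Psi'(t)=-\frac a{1-t}+\frac{aT}{(1-t)^2\,T(u(t))}=\frac{a\overline\chi t}{(1-t)(1-\overline\chi t)} .
\end{equation}
Since $\Psi(0)=0$, this implies
\begin{equation}
\Psi(\pm t_0)\le\frac{aMt_0^2}{2(1-24^{-1/2})^2}<0.8 .
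\label{Psi}
\end{equation}
For $a\ge5$ and all real $x$ one has
\begin{equation}
[1+x]_+^a+[1-x]_+^a\ge2+\frac1{12}a(a-1)(a-2)(a-3)\,x^4 .
\label{quartic}
\end{equation}
Indeed, the left hand side is even and has a positive second derivative at 0. By convexity of $[u]_+^{a-4}$ its fourth derivative is at least $2a(a-1)(a-2)(a-3)$. Insert $x=t_0(X-1)$ into (\ref{quartic}) and use (\ref{gen}) and (\ref{Psi}). Because $24(e^{0.8}-1)<30$ and $a\ge27$, the result is
\begin{equation}
\av{(X-1)^4}_a\le\frac{30\,aM^2}{(a-1)(a-2)(a-3)}\le\frac{36M^2}{(a-1)^2}.
\end{equation}
Schwarz's inequality and (\ref{moments}) then give
\begin{equation}
\av{|X-1|^3}_a\le\frac{6\sqrt\chi\,M}{(a-1)^{3/2}} .
\label{third}
\end{equation}

The same argument applies to the reference system. Its $\chi^*$ is the constant $\chi\le M$. The energies $u(t)$ lie in the half line of Section \ref{sec:ref} because $|C|\ge a/M>\sqrt{n/M}$. So (\ref{third}) bounds both terms of (\ref{comp3}). With (\ref{L3}) one obtains $d\le9\sqrt6\,\nu^{3/2}\sqrt\chi\,M$. This completes the proof of (\ref{main2}).

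The last step uses the maximal inequality of Hardy and Littlewood \cite{GJ81}. It states that the intervals on which a non-negative integrable function $F$ has mean larger than $\lambda$ cover a set of measure at most $(2/\lambda)\int F$. Take for $F$ the restriction of $\chi$ to $(0,2E)$. Its integral is at most $2E$. Hence the set of $U$ in $(0,E)$ with $M(U)>\lambda$ has measure at most $4E/\lambda$. Outside this set (\ref{main2}) implies (\ref{main3}), and the theorem is proved.

Two special cases deserve mention. The ideal gas has $\chi=0$, so that (\ref{main2}) reduces to the exact statement of \cite{NJ10}. If the entropy $\ln\Omega$ is concave in the window of (\ref{M}), then $\chi\le1$ there and
\begin{equation}
d\left(f_U,g_{T(U),C(U)}\right)\le23\,\nu^{3/2}.
\label{concave}
\end{equation}
No bound on the heat capacity or on its derivatives is needed for this. For a convex potential the Hamiltonian is convex, and $\Omega^{1/(2n)}$ is concave by the Brunn-Minkowski inequality. Then (\ref{concave}) holds at all energies.

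\section{On the choice of temperature}

Both theorems use the temperature (\ref{TC}). It was proposed in \cite{NJ10,NB09} to derive the temperature from R\'enyi's entropy $S^{\rm conf}$ of the density (\ref{conf}), taken with order $a/(a-1)$. Baeten and Naudts \cite{BN11} showed that this reproduces (\ref{TC}) for every potential. In the present notation $S^{\rm conf}=\ln Z_a-a\ln(aT)$, and their result reads
\begin{equation}
T\,\frac{\dd S^{\rm conf}}{\dd U}=\chi .
\end{equation}
By Theorem \ref{th:q}, the momenta can therefore be far from a $q$-Gaussian only near energies where R\'enyi's entropy rises steeply.

Boltzmann's entropy $\ln\Omega'$ leads to another temperature $T_{\rm B}$. It satisfies $T/T_{\rm B}=1-1/C$, see for instance \cite{DH14}. From (\ref{chi}) follows $|1/C|\le(1+\chi)/a$. The sum rule then gives, for every potential,
\begin{equation}
\frac1E\int_0^E\dd U\left|\frac T{T_{\rm B}}-1\right|\le\frac4n .
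\end{equation}
On average, the disagreement between the two definitions is thus at most of order $1/n$, as is the deviation from the Maxwell distribution.

\section{Example with negative heat capacity}
\label{sec:ex1}

The constant in (\ref{const}) is approached by a system that first heats up like an ideal gas and then cools down when more energy is added. Fix $k$, a number $\eta>0$, and an energy $E$ with $U_0\equiv1/(1+\eta)<E<1$. Take
\begin{equation}
\mu(\dd v)=(1-v)^{-(1+\eta)a-1}\,\dd v,\qquad0\le v\le E,
\label{ex1}
\end{equation}
and let $n$ tend to infinity.

Consider first an energy $U_1<U_0$. For $0\le v<U_1$ one has $(U_1-v)/(1-v)\le U_1$. Hence, for large $n$, the logarithmic derivative of the microcanonical density of $v$ satisfies
\begin{equation}
-\frac{a-1}{U_1-v}+\frac{(1+\eta)a+1}{1-v}\le-(a-1)+\left[(1+\eta)a+1\right]U_1 .
\end{equation}
The right hand side tends to $-\infty$, so that $\Uc(U_1)\rightarrow0$. Apply (\ref{comp2}) with the ideal gas as reference system, and use (\ref{Dpoint}). This gives
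\begin{equation}
\int_0^{U_1}\dd U\,d(f_U,g_{T(U),a})\le\frac{\Lambda_2}{n-2}\,\Uc(U_1)=o(1/n).
\end{equation}
Since $n\,d(g_{T,a},\gamma_T)\rightarrow A_k/2$, one concludes that
\begin{equation}
n\int_0^{U_1}\dd U\,d(f_U,\gamma_{T(U)})\rightarrow\frac{A_k}2\,U_1 .
\label{low}
\end{equation}

Consider next an energy $U$ between $U_0$ and $E$. The extension of (\ref{ex1}) to all $v<1$ is proportional to the reference measure (\ref{ref}) with heat capacity $C^*=-\eta a$ and temperature $T^*=(1-U)/(\eta a)$. Under $\av{\cdot}_s^*$ the variable $K/(1-U)$ is the ratio of two independent gamma variables with shapes $s+1$ and $(1+\eta)a-s$. For $s=a-1$ and $s=a$ this ratio concentrates at $1/\eta$, with exponentially small tails. The region $v<0$ corresponds to values of the ratio above $U/(1-U)$, which is larger than $1/\eta$. So this region carries an exponentially small fraction of $Z_{a-1}^*$ and of $Z_a^*$. Consequently both $d(f_U,g_{T^*,C^*})$ and $T/T^*-1$ are exponentially small in $n$. From (\ref{fatou}) now follows
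\begin{equation}
\liminf_{n\rightarrow\infty}n\,d(f_U,\gamma_{T(U)})\ge\frac{A_k}{2\eta}.
\label{high}
\end{equation}

Integrate (\ref{high}) using Fatou's lemma, add (\ref{low}), and let $U_1$ tend to $U_0$. The result is
\begin{equation}
\liminf_{n\rightarrow\infty}n\,\overline d({\cal V},E)\ge\frac{A_k}{2E}\left(U_0+\frac{E-U_0}{\eta}\right).
\end{equation}
For $E\rightarrow1$ the right hand side tends to $A_k/(1+\eta)$. Since $\eta$ is arbitrary, this completes the proof of Theorem \ref{th:maxwell}.

\section{Example with a potential step}

The estimate (\ref{main3}) cannot be improved beyond its constants, not even by fitting $q$ and $\theta$ freely at each energy.

\begin{theorem}
\label{th:sharp}
There exist absolute constants $\lambda_0,c_0,c_1>0$ with the following property. Let $n=3N$ and $\lambda_0\le\lambda\le c_0n/k$. Then there are a potential and an energy $E$ such that, for all $U$ in a subset of $(0,E)$ of measure at least $E/(24\lambda)$, every $q$-Gaussian $g$ satisfies
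\begin{equation}
d(f_U,g)\ge c_1\left(\frac{\lambda k}n\right)^{3/2}.
\end{equation}
\end{theorem}

Introduce the notations
\begin{equation}
m=a-1,\qquad\eta=\sqrt{\lambda/m},\qquad\Delta=\eta m,\qquad\sigma=\eta\sqrt b=\sqrt{\frac{\lambda k}{n-2}},\qquad E=3m .
\end{equation}
The constant $\lambda_0$ is taken large and $c_0$ small. Then $\sigma$ and $\eta\le\sqrt2\,\sigma$ are small, and $m$ is large. All constants implied by the symbol $O$ in this section are absolute.

Put $N$ independent particles in a vessel with two compartments. The first has volume 1 and potential 0, the second has volume $e^\Delta$ and potential $\Delta$. If $l$ particles are in the second compartment, the kinetic energy is $K_l=U-l\Delta$. By (\ref{conf}) this event has a probability proportional to
\begin{equation}
w_l=\binom Nl e^{l\Delta}[K_l]_+^m .
\end{equation}
The proof consists of finding energies at which the distribution of $\ln K$ is skew, and of showing that no $q$-Gaussian can reproduce this skewness.

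Fix an integer $j$ with $1\le j\le1/\eta$, and note that $1/\eta\le N$. Let $x=K_j$ range over $[m/2,2m]$, so that $U\le E$. One has
\begin{equation}
\ln\frac{w_{j-1}}{w_j}=m\ln\left(1+\frac\Delta x\right)-\Delta+\ln\frac j{N-j+1}.
\label{ratio}
\end{equation}
This function of $x$ decreases, with a slope of modulus at most $4\eta$. It is at least $\Delta/2-\ln N$ at $x=m/2$, and at most $-\Delta/2+\ln N$ at $x=2m$. Moreover $\Delta/2>2+\ln N$, because $\Delta=\sqrt{\lambda m}$. Hence (\ref{ratio}) lies in $[-2,-1]$ for all $U$ in an interval $I_j$ of length at least $1/(4\eta)$.

Let $U\in I_j$. The binomial coefficients are log-concave and $K_l\le3m$. Therefore, as long as $K_l>0$,
\begin{equation}
w_{l-1}w_{l+1}\le\left[1-\frac{\Delta^2}{K_l^2}\right]_+^mw_l^2\le e^{-\lambda/9}\,w_l^2 .
\end{equation}
The modified weights $\tilde w_l=w_l(x/K_l)^4$, taken to be zero when $K_l\le0$, have exponent $m-4$ instead of $m$. They satisfy the same inequality with $e^{-\lambda/10}$, and $\tilde w_j/\tilde w_{j-1}\le e^2(1+2\eta)^4\le e^3$. By induction on $r\ge1$ one obtains
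\begin{equation}
w_{j-1-r}\le e^{-r\lambda/9}\,w_j,\qquad w_{j+r}\le\tilde w_{j+r}\le e^{-r(\lambda/10-3)}\,w_j .
\label{decay}
\end{equation}
In particular $w_j$ is the unique largest weight, so that the intervals $I_j$ are disjoint. Their total length is at least $1/(8\eta^2)=E/(24\lambda)$.

Consider now $Y=\ln(K/x)$. It vanishes for $l=j$, and for $l=j-1$ it takes a value between $\eta/3$ and $2\eta$. One has $|Y|\le2\eta(r+1)$ for $l=j-1-r$, and $|Y|\le2\eta r\,x/K_l$ for $l=j+r$. By (\ref{decay}) the total contribution of these other levels to the moments of $Y/\eta$, of orders 0 to 4, tends to zero as $\lambda\rightarrow\infty$, uniformly in the remaining parameters. A variable with values 0 and 1, and with odds $p/(1-p)$ between $e^{-2}$ and $e^{-1}$, has third cumulant $p(1-p)(1-2p)>0.07$. For $\lambda_0$ large enough the third cumulant $\kappa_3$ and the fourth moment of $Y$ therefore satisfy
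\begin{equation}
\kappa_3\ge\frac{\eta^3}{500},\qquad\av{Y^4}_{a-1}=O(\eta^4).
\label{skew}
\end{equation}

The skewness is detected with the bounded test functions $\varepsilon^{\ii\xi}$. For $\alpha>0$ let $\varphi_\alpha(\xi)=\Gamma(\alpha+\ii\xi)/\Gamma(\alpha)$. Given a momentum density $f$, let $F_f(\xi)$ be the mean of $\varepsilon^{\ii\xi}$, divided by $\varphi_b(\xi)$. From (\ref{beta}) follows
\begin{equation}
F_{f_U}(\xi)=\frac{x^{\ii\xi}\av{e^{\ii\xi Y}}_{a-1}}{\varphi_a(\xi)}.
\label{Ff}
\end{equation}
Under a $q$-Gaussian $g$ the energy $\varepsilon$ is a multiple of a beta variable, of a gamma variable, or of a ratio of two gamma variables, according to whether $q<1$, $q=1$ or $q>1$. In these three cases
\begin{equation}
F_g(\xi)=\frac{\tau^{\ii\xi}}{\varphi_\alpha(\xi)},\qquad F_g(\xi)=\tau^{\ii\xi},\qquad F_g(\xi)=\tau^{\ii\xi}\varphi_\alpha(-\xi),
\label{Fg}
\end{equation}
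for some $\tau>0$ and $\alpha>0$.

Weierstrass' product formula reads
\begin{equation}
\varphi_\alpha(\xi)=e^{\ii\xi\Gamma'(\alpha)/\Gamma(\alpha)}\prod_{l=0}^\infty\frac{e^{\ii z_l}}{1+\ii z_l},\qquad z_l=\frac{\xi}{\alpha+l}.
\label{weier}
\end{equation}
It implies
\begin{equation}
1+\frac{\xi^2}\alpha\le|\varphi_\alpha(\xi)|^{-2}\le\exp\left(\frac{\xi^2}\alpha+\frac{\xi^2}{\alpha^2}\right).
\label{modulus}
\end{equation}
For $|\xi|\le2\sqrt b$ this gives $|\varphi_b(\xi)|\ge e^{-6}$, and hence
\begin{equation}
|F_{f_U}(\xi)-F_g(\xi)|\le2e^6\,d(f_U,g).
\label{test}
\end{equation}
Define the angle $\Theta(F)=\arg F(2\sqrt b)-2\arg F(\sqrt b)$, modulo $2\pi$. It is additive under products and vanishes for $F(\xi)=\tau^{\ii\xi}$. Because $0\le2\arctan z-\arctan2z\le2z^3$ for $z\ge0$, (\ref{weier}) gives
\begin{equation}
|\Theta(\varphi_\alpha)|\le3b^{3/2}\alpha^{-2}\qquad\mbox{for }\alpha\ge1 .
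\label{phase}
\end{equation}

One may assume that $d(f_U,g)\le\sigma^3$, since otherwise there is nothing to prove. By (\ref{skew}), the cumulant expansion of $\ln\av{e^{\ii\xi Y}}_{a-1}$ to third order has an error $O(\sigma^4)$ for $|\xi|\le2\sqrt b$. Note also that $1/a\le\eta^2$. From (\ref{Ff}), (\ref{modulus}) and (\ref{phase}) one obtains, in this range of $\xi$,
\begin{equation}
|F_{f_U}(\xi)|=1+O(\sigma^2),\qquad\Theta(F_{f_U})=-b^{3/2}\kappa_3+O(\sigma^4).
\end{equation}
By (\ref{test}) also $|F_g(\xi)|=1+O(\sigma^2)$. If $q\not=1$, then (\ref{Fg}) and (\ref{modulus}) force $1/\alpha=O(\eta^2)$. Hence (\ref{phase}) gives $\Theta(F_g)=O(\sigma^4)$, and this is trivially true for $q=1$.

Both functions have modulus close to 1. Therefore (\ref{test}) shows that the two angles differ by $O(d(f_U,g))$. Since $b^{3/2}\kappa_3=O(\sigma^3)$ is small, no multiple of $2\pi$ intervenes. One concludes that
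\begin{equation}
\frac{\sigma^3}{500}\le b^{3/2}\kappa_3\le O\big(d(f_U,g)\big)+O(\sigma^4).
\end{equation}
For $c_0$ small enough this proves Theorem \ref{th:sharp}.

The choice $\lambda=\lambda_0$ shows that the error is of order $(k/n)^{3/2}$ on a fixed fraction of the energies. The choice $\lambda=c_0n/k$ shows that it can be of order 1 on a fraction of order $k/n$. Thus neither the average in (\ref{main1}) nor the exceptional set in (\ref{main3}) can be omitted.

\section{Concluding remarks}

The $q$-Gaussian form of the momentum distribution has been extended from the ideal gas to arbitrary confining potentials that are bounded below. For a single particle the deformation parameter is given by
\begin{equation}
\frac1{1-q}=C-\frac52,
\end{equation}
where $C$ is the heat capacity of the whole system. In contrast with the parameter of the configurational density, it depends on the interaction and on the energy, and it exceeds 1 when the heat capacity is negative. The error is $O(N^{-3/2})$ at most energies, and at all energies if the entropy is concave. No larger exponent is valid for all potentials.

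The undeformed Maxwell distribution is correct to order $1/N$ in the mean over the energy. For large $N$ an interaction can double the mean deviation of the ideal gas, but it cannot do more.

The numerical constants in Theorem \ref{th:q} have not been optimized. The two examples use potentials that depend on $N$, so they do not exclude a faster convergence for a fixed pair potential. The proofs rely on the quadratic form of the kinetic energy, and relativistic gases are not covered.

\end{document}
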